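# Final States, Stable Oscillations and Chaos of a Massive Scalar Field Thin Shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spherical thin shell carrying a real scalar field of mass $\mu$ between two Reissner–Nordström spacetimes of common charge $Q$ and mean mass $M$. Earlier numerical work concluded that such a shell collapses, bounces or expands at a constant rate. We prove that this list is incomplete. For all parameters, unbounded monotone expansion follows exactly four laws, and monotone collapse in finite proper time follows exactly two. For small $\mu M$, the oscillating pressure acts as a centrifugal barrier. An open set of shells then oscillates forever outside all horizons, even when $Q=0$ and the interior is flat. For small $\mu M$ and generic parameters, there are also chaotic motions outside the horizons. All sixteen combinations of hyperbolic, parabolic, bounded and unboundedly oscillating past and future occur.

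## 1 Introduction

Scalar fields provide some of the simplest models of compact objects in general relativity. A complex massive field forms static boson stars [1, 2]. A real one forms oscillatons [3], which are time dependent and slowly radiate [4]. Their long-time behaviour is governed by partial differential equations and is difficult to control.

Israel's formalism [5] reduces the problem to ordinary differential equations by confining the matter to a surface. If the pressure is a function of the radius, the shell moves in a one-dimensional effective potential. Charged dust [6] and oscillating fluid shells [7] have been treated in this way. For such matter, Ramirez and Aparicio [8] obtained general asymptotics and weak cosmic censorship under the dominant energy condition.

Núñez, Quevedo and Salgado [9] studied a scalar field shell in the Schwarzschild geometry. Sharif and Abbas [10] included charge and integrated the equations numerically for a quadratic potential. They concluded that the shell collapses, bounces or expands at a constant rate. Their oscillating solutions come from a different model, in which $p(R)$ is prescribed and the potential is reconstructed. Later papers apply the same method to other backgrounds [11, 12]. With a quadratic potential, however, the field is a second degree of freedom, and there is no effective potential depending on $R$ alone. Chaos is known for pairs of shells [13, 14]. We know of no earlier proof of chaos or of all-time stability for a single scalar shell.

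Several of our methods come from classical mechanics. Stabilization by fast oscillations goes back to Kapitza [15], and we use Moser's twist theorem [16]. The classification of final motions is Chazy's [17]. The construction of chaos from orbits that barely escape is due to Sitnikov, Alekseev, McGehee and Moser [18, 19]. Xia [20] used analyticity in a parameter to extend transversality in the restricted three-body problem, and we adapt that idea.

Our purpose is to determine rigorously what the shell of [10] with quadratic potential can do. Section **2** sets up the equations, and Section **3** disposes of the massless field. Section **4** derives the asymptotic laws (Theorem 1), the stable eternal shells (Theorem 2) and the chaotic motions (Theorem 3). The last section summarizes the results and their limits.

## 2 Dynamical Equations

In units $G=c=1$, the interior $(-)$ and exterior $(+)$ metrics are
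$$ds_\pm^2=\eta_\pm dT_\pm^2-\eta_\pm^{-1}dR^2-R^2d\Omega^2,\qquad \eta_\pm=1-\frac{2M_\pm}{R}+\frac{Q^2}{R^2},$$
with $0\le M_-<M_+$. We write
$$E=M_+-M_-,\qquad M=\tfrac12(M_++M_-),\qquad A=\tfrac14E^2\le M^2 .$$
The shell has radius $R(\tau)$, where $\tau$ is proper time. Let $v=\dot R$ and $H=v/R$. The potential is $\frac12\mu^2\phi^2$, so the density, pressure and rest mass are
$$\rho=\tfrac12(\dot\phi^2+\mu^2\phi^2),\qquad p=\tfrac12(\dot\phi^2-\mu^2\phi^2),\qquad m=4\pi R^2\rho>0 .$$
The junction conditions and the Klein–Gordon equation read [5, 10]
$$\zeta_--\zeta_+=\frac mR,\qquad \frac{\dot v+\eta_+'/2}{\zeta_+}-\frac{\dot v+\eta_-'/2}{\zeta_-}=8\pi p+\frac m{R^2},\qquad \ddot\phi+2H\dot\phi+\mu^2\phi=0,$$
where $\zeta_\pm^2=v^2+\eta_\pm$. The first equation gives $\zeta_\pm=E/m\mp m/(2R)$.

Put $x=m/E$, and define a phase $\psi$ by
$$\dot\phi=\sqrt{2\rho}\cos(\psi/2),\qquad \mu\phi=\sqrt{2\rho}\sin(\psi/2).$$
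Then $p=\rho\cos\psi$. Taking $\psi$ modulo $2\pi$ identifies $\phi$ with $-\phi$. The equations become
$$\dot R=v,\qquad \dot x=-2Hx\cos\psi,\qquad \dot\psi=2\mu+2H\sin\psi, \tag{1}$$
$$\dot v=-\frac M{R^2}+\frac{Q^2-Ax^2}{R^3}+\frac2R\Big(\frac1{x^2}-\frac{Ax^2}{R^2}\Big)\cos\psi, \tag{2}$$
subject to the constraint
$$v^2=F(R,x):=\frac1{x^2}-1+\frac{2M}R+\frac{Ax^2-Q^2}{R^2}. \tag{3}$$

We shall use three properties, each checked by differentiation.

- The vector field (1)–(2) is divergence free and conserves $v^2-F$. Hence it preserves the measure $dR\,dv\,d\psi/|\partial_xF|$ on the surface (3).
- It is reversible under $(\tau,v,\psi)\mapsto(-\tau,-v,-\psi)$.
- For $\mu>0$,
$$N=x\Big(1+\frac H\mu\sin\psi\Big)\qquad\text{satisfies}\qquad \dot N=\frac{x\dot H}{\mu}\sin\psi. \tag{4}$$

## 3 Massless Scalar Field

For $\mu=0$ we have $\dot\phi=\Omega/R^2$ with $\Omega$ constant, and Eq. (3) becomes
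$$v^2=\frac{E^2R^4}{4\pi^2\Omega^4}-1+\frac{2M}R-\frac{Q^2}{R^2}+\frac{\pi^2\Omega^4}{R^6}.$$
Both collapse and unbounded expansion therefore end at a finite proper time $\tau_*$, with
$$R\sim[4\pi\Omega^2(\tau_*-\tau)]^{1/4}\qquad\text{and}\qquad R\sim\frac{2\pi\Omega^2}{E(\tau_*-\tau)},$$
respectively. In the second case $dR/dT_+\to1$, but $\dot R$ diverges. This elementary observation agrees with the power counting of [8], and we record it for comparison.

## 4 Massive Scalar Field

From now on $\mu>0$. The letters $C$ and $c$ denote positive constants.

### 4.1 Slow motion at large radius

The *far zone* is the part of the surface (3) where $1/R$, $|v|$ and $|x-1|$ are small. There we use the coordinates $(b,\mathcal E,\psi)$, where
$$b=v-\frac{\sin\psi}{\mu Rx^2},\qquad \mathcal E=\frac{b^2}2-\frac MR<\frac{b^2}2 .$$
Equations (1) and (2) give
$$\dot b=-\frac M{R^2}+\frac{v(\sin\psi-3\sin2\psi)}{\mu R^2x^2}+O(R^{-3}),\qquad \dot{\mathcal E}=O(b^2R^{-2}+R^{-3}).$$
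Since $M/R=b^2/2-\mathcal E$, it follows that
$$\dot b\le-\frac M{2R^2},\qquad \Big|\frac{d\mathcal E}{db}\Big|\le C(b^2+|\mathcal E|). \tag{5}$$

Fix a small $b_0>0$, and start with $|b|\le b_0$ and $|\mathcal E|\le b_0^2$. By Gronwall's inequality, $\mathcal E$ changes by $O(b_0^3)$ while $b\ge-b_0$, so the solution stays in the far zone. If it never reaches $b=-b_0$, it exists forever, $b$ and $\mathcal E$ converge, and $\int R^{-2}d\tau<\infty$. Then $R\to\infty$ and $v\to b_\infty\ge0$. There are thus three possibilities.

- The solution is *returning*: it reaches $b=-b_0$, where $v<0$.
- It is *hyperbolic*: $b_\infty>0$.
- It is *parabolic*: $b_\infty=0$. Then $\mathcal E\to0$, and (5) gives, with constants independent of $b_0$,
$$|\mathcal E|\le Cb^3,\qquad v=\sqrt{2M/R}+O(1/R). \tag{6}$$

Returning is an open condition. So is being hyperbolic, because by (5) it is equivalent to having $b>0$ and $\mathcal E>b^2/4$ at some moment.

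Define the annuli
$$S_\pm=\{b=\pm b_0,\ |\mathcal E|\le b_0^2/3\}.$$
The upper edge of $S_+$ is hyperbolic. The lower edge is returning, since $\mathcal E$ stays bounded away from zero and negative. By connectedness, $S_+$ also contains parabolic solutions.

### 4.2 Laws of collapse and expansion

**Finite proper time.** Suppose that $R$ tends monotonically to $0$ or $\infty$ as $\tau\uparrow\tau_*<\infty$. Then $H$ has one sign and $\int|H|\,d\tau=\infty$.

The phase crosses multiples of $\pi$ only upwards. On every second interval $(j\pi,(j+1)\pi)$ we have $\dot\psi\le2\mu$, so crossing such an interval takes a time at least $\pi/(2\mu)$. Hence $\psi$ eventually stays in one interval. There $H\sin\psi$ has one sign, and (1) gives
$$\int|H\sin\psi|\,d\tau<\infty .$$
Consequently $\psi$ converges to a multiple of $\pi$. Since $1-|\cos\psi|\le|\sin\psi|$, either $xR^2$ or $xR^{-2}$ has a finite positive limit.

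Insert this in (3). For $R\to0$ we obtain $v^2\sim CR^{-6}$ or $v^2\sim CR^{-4}$, respectively. For $R\to\infty$ the first case gives $v\sim CR^2$. The second makes $H$ bounded and is impossible.

**Infinite proper time.** Suppose that $R\uparrow\infty$ as $\tau\to\infty$. With $Y=\mu xR$, we have
$$H^2=\mu^2Y^{-2}+(2\pi\rho)^2+O(R^{-2}),\qquad \dot\rho=-2H\rho(1+\cos\psi)\le0 .$$
If $\rho$ had a positive limit, so would $H$. Then $\int(1+\cos\psi)\,d\tau<\infty$, and since $\dot\psi$ is bounded, $\cos\psi\to-1$. This would force $\dot\psi\to2\mu$, a contradiction. Hence $\rho\to0$.

Let a prime denote $d/d\ln R$. Uniformly on bounded ranges of $Y$,
$$Y'=Y(1-2\cos\psi),\qquad \psi'=2Y+2\sin\psi+o(1). \tag{7}$$
The limiting system on $Y\ge0$ has the Lyapunov function
$$\mathcal L=(Y+\sin\psi)^2+(\cos\psi-\tfrac12)^2,\qquad \mathcal L'=2(Y+\sin\psi)^2 .$$
It is constant on an orbit segment only at the equilibria
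$$(Y,\psi)=(0,0),\quad(0,\pi),\quad(\sqrt3/2,-\pi/3),$$
where it takes three different values.

Along the true solution, $\mathcal L$ has a limit in $[0,\infty]$. Otherwise it would descend infinitely often from some level $c_2$, which we choose not to be an equilibrium value, to a level $c_1<c_2$. Each descent takes at least a fixed increment of $\ln R$. A limit of these descents would solve the limiting system, start at $\mathcal L=c_2$, and have $\mathcal L\le c_2$ on an interval. This is impossible.

If the limit is finite, every accumulation point lies on a limiting orbit with constant $\mathcal L$, so the solution converges to an equilibrium. At $(0,\pi)$ we would have $Y'/Y\to3$, which is incompatible with $Y\to0$. At $(0,0)$ we would have $Y'/Y\to-1$, and the total time $\int H^{-1}d\ln R$ would be finite. Thus either $H\to2\mu/\sqrt3$, or $Y\to\infty$ and $H\to0$.

Assume $H\to0$. Equations (2) and (3) give $|\dot v|\le C(1+v^2)/R$. By (4),
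$$\Big|\frac{d\ln N}{d\tau}\Big|\le C(H^2+R^{-2}),\qquad \frac Nx\to1. \tag{8}$$
For large $R$, the condition $F\ge0$ confines $x$ to one of the disjoint ranges $x\le2$ and $Ax^2\ge R^2/2$. In the second range,
$$\dot v=-\frac{(1+2\cos\psi)(1+v^2)}R+O(R^{-2}),$$
and hence
$$\frac d{d\tau}\Big(\arctan v+\frac{\sin\psi}{\mu R}\Big)=-\frac{1+o(1)}R .$$
So $\int d\tau/R<\infty$. Then (8) gives $\ln x=o(\ln R)$, which contradicts $Ax^2\ge R^2/2$.

Therefore $x\le2$. If $\liminf v=0$, the solution enters the far zone and is parabolic by Section 4.1. If $\liminf v>0$, then (8) gives $|(\ln N)'|\le CH$. This yields first $x=R^{o(1)}$, and then $H=R^{-1+o(1)}$. Thus $(\ln N)'$ is integrable, and $x$ and $v$ have finite positive limits.

**Existence.** Hyperbolic and parabolic solutions were found in Section 4.1. In the variables $(1/R,Y,\psi)$, the exact form of (7) has
$$\psi'=2Y(x^2F)^{-1/2}+2\sin\psi ,$$
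and $x^2F=1+O(R^{-2})$ is analytic at $1/R=0$. The equilibrium $(0,0,0)$ has eigenvalues $-1,-1,2$. The equilibrium $(0,\sqrt3/2,-\pi/3)$ has eigenvalues $-1$ and $(1\pm i\sqrt{11})/2$. Their stable manifolds give a one-parameter family of finite-time escapes and exactly one exponential escape.

For collapse, use the variables $(R,xR^{\pm2},\psi)$ with time $-\ln R$. The equations are analytic at $R=0$, and $1/H$ is $O(R^4)$ or $O(R^3)$, respectively. The line of equilibria $\{R=0,\psi=0\}$ in the first chart has transverse eigenvalues $-1,-2$. The line $\{R=0,\psi=\pi\}$ in the second has $-1,2$. The strong stable manifolds supply both kinds of collapse.

**The uncharged case.** For $Q=0$, monotone collapse takes a finite time, because $v^2\ge-\eta_+\to\infty$. A monotone solution also cannot tend to a finite positive radius. If it did, $x$ would converge and the solution would exist forever, with $v\to0$ and $\dot v\to0$ while $\psi$ keeps rotating. But the right side of (2) is negative whenever $\cos\psi=0$.

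We have proved the following.

**Theorem 1.** *Let $\mu>0$, $0\le M_-<M_+$, and let $Q$ be arbitrary. A shell that collapses monotonically to $R=0$ in finite proper time satisfies*
$$R\sim C(\tau_*-\tau)^{1/4}\qquad\text{or}\qquad R\sim C(\tau_*-\tau)^{1/3}.$$
*A shell that expands monotonically to infinity satisfies exactly one of*
$$\dot R\to v_\infty\in(0,\infty),\qquad R\sim\Big(\frac{9M}2\Big)^{1/3}\tau^{2/3},\qquad \frac{\dot R}R\to\frac{2\mu}{\sqrt3},\qquad R\sim\frac C{\tau_*-\tau}.$$
*All six laws occur for every choice of the parameters. If $Q=0$, they cover every solution with finitely many future turning points.*

### 4.3 Eternal oscillations

We now take $\mu M$ small and $\mu|Q|\le1$. The second condition holds automatically when the exterior is a black hole. Define
$$J^2=Q^2-A+\frac1{2\mu^2},\qquad \delta=\frac{M^2}{\mu J^3},\qquad \sigma=\frac1{\mu J},\qquad \alpha=\frac A{J^2},\qquad \beta=\frac{Q^2}{J^2}=1+\alpha-\frac{\sigma^2}2 .$$
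For $\mu M\le1/2$ we have
$$\sqrt{2/3}\le\sigma\le2,\qquad \alpha\le4\mu^2M^2,\qquad \delta\le8\mu^2M^2 .$$
Rescale by
$$R=\frac{J^2}Mr,\qquad v=\frac MJu,\qquad \tau=\frac{J^3}{M^2}t,\qquad x=e^{-\delta y/2},$$
and put $\hat y=(e^{\delta y}-1)/\delta$. Equations (1) and (2) become
$$r_t=u,\qquad u_t=\frac{2\sigma\cos\psi}{\delta r}+G,\qquad y_t=\frac{4u\cos\psi}{\delta r},\qquad \psi_t=\frac2\delta+\frac{2u\sin\psi}r, \tag{9}$$
where
$$G=-\frac1{r^2}+\frac{\beta-\alpha x^2}{r^3}+\frac2r\Big(\sigma\hat y-\frac{\alpha x^2}{r^2}\Big)\cos\psi .$$
The substitution
$$z=u-\frac{\sigma\sin\psi}r,\qquad k=y-\frac{2u\sin\psi}r+\frac{\sigma(\sin^2\psi+\frac12)}{r^2}$$
removes the terms of order $1/\delta$ exactly:
$$z_t=G+\frac{\sigma u}{r^2}(\sin\psi-\sin2\psi), \tag{10}$$
$$k_t=-\frac{2G\sin\psi}r+\frac{2u^2}{r^2}(\sin\psi-\sin2\psi)+\frac{\sigma u}{r^3}(4\sin^2\psi\cos\psi-2\sin^2\psi-1). \tag{11}$$
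The constraint becomes
$$z^2=\sigma k+\frac2r-\frac1{r^2}+\sigma(\hat y-y)+\frac{\alpha(x^2-1)}{r^2}, \tag{12}$$
and its last two terms are $O(\delta)$.

Use $s=\delta\psi/2$ as time, so that $ds/dt=1+\delta u\sin\psi/r$. As functions of $(r,z,k,\psi)$, the right sides are analytic in $\lambda=(\delta,\sigma,\alpha)$, including at $\delta=0$.

At $\delta=0$, both $u$ and $y$ depend on $\psi$ only through $\sin\psi$. Terms with a factor $\cos\psi$ therefore have zero mean. The mean of (10) is
$$-\frac1{r^2}+\frac{\beta-\alpha+\sigma^2/2}{r^3}=-\frac1{r^2}+\frac1{r^3},$$
and the mean of (11) is $2\sigma z/r^3-2\sigma z/r^3=0$. Hence the return map to $\psi=0$, in the variables $(r,z,k)$, is
$$P=\mathrm{id}+\pi\delta X+O(\delta^2),\qquad X=\Big(z,\ -\frac1{r^2}+\frac1{r^3},\ 0\Big), \tag{13}$$
on compact sets and with all derivatives. The field $X$ is the radial Kepler problem, with energy
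$$h=\frac{z^2}2-\frac1r+\frac1{2r^2}\ \ge-\frac12 .$$
In the original units its specific angular momentum is $J$. The term $1/(2\mu^2)$ in $J^2$ comes entirely from the oscillating pressure.

We use the small twist theorem [16] in the following form. Let
$$(\vartheta,I)\mapsto(\vartheta+\gamma(I+f),\ I+\gamma g),\qquad 0<\gamma\le1,$$
be a smooth map on a fixed annulus, such that every closed curve going round the annulus meets its image. Suppose that $f$ and $g$ are small enough in a suitable $C^l$ norm, with $l$ and the bound independent of $\gamma$. Then there is an invariant closed curve going round the annulus.

Fix $h_2\in(-\frac12,0)$ and consider the disc $\{h\le h_2\}$ in the $(r,z)$ plane. On the branch $x\le2$, the constraint shows that $\hat y$ is bounded. Since $\sigma\ge\sqrt{2/3}$, Eq. (12) determines $k$ analytically for small $\delta$. Thus $P$ is a planar map. It preserves the smooth area form $dR\,dv/|\partial_xF|$, which is proportional to the flux of the invariant measure through $\psi=0$. A closed curve going round the centre therefore meets its image.

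Away from the centre, let $\vartheta$ be the Kepler angle and $I=(-2h)^{3/2}$ the Kepler frequency. Then (13) has the required form, with $\gamma=\pi\delta$ and $f,g=O(\delta)$. Divide $[-\frac12,h_2]$ into finitely many short intervals. For small $\delta$, each interval except the first gives an annulus containing an invariant curve. The interiors of these curves are invariant under $P$ and $P^{-1}$, and between two returns $h$ changes by $O(\delta)$. So $h$ is nearly constant for all time.

The zero $(r,z)=(1,0)$ of $X$ is nondegenerate. The implicit function theorem, applied to $(P-\mathrm{id})/\delta$, gives a fixed point within $O(\delta)$ of it.

Finally, $h<0$ implies $r>1/2$. Whenever $r>1/3$ and $\mu M<1/7$,
$$R>\frac1{12\mu^2M}>4M\ge2M_+ . \tag{14}$$
As $x$ is close to $1$, we also have $\zeta_\pm>0$. The shell thus lies outside all horizons, with the ordinary orientation.

**Theorem 2.** *For every $h_1\in(-\frac12,0)$ and $\Delta>0$ there is $\epsilon>0$ with the following property. If $\mu M\le\epsilon$ and $\mu|Q|\le1$, every solution with $x\le2$ and $h\le h_1$ at $\tau=0$ exists for all real $\tau$. It stays bounded and outside all horizons, and*
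$$|h(\tau)-h(0)|<\Delta\qquad\text{for all }\tau .$$
*Among these solutions is a periodic one with $R=(J^2/M)\,(1+O(\mu^2M^2))$. The cases $Q=0$ and $M_-=0$ are included.*

### 4.4 The surface of parabolic solutions

We next regard (9)–(12) as a family with
$$0<\delta<\delta_1,\qquad |\sigma|<3,\qquad |\alpha|<1,$$
where $\delta_1$ is arbitrary. Some of these values are unphysical, but they will be useful for analytic continuation.

Put $\xi=r^{3/2}$. Suppose that $|r|$ is large and $|k|\le C_1/|\xi|$. By the implicit function theorem, (12) has a branch
$$z=r^{-1/2}\big(\sqrt2+O(r^{-1/2})\big).$$
On this branch $y=O(r^{-3/2})$ and $G=-r^{-2}+O(r^{-5/2})$, so
$$\frac{d\xi}{ds}=f_1=\frac3{\sqrt2}+O(r^{-1/2}),\qquad \frac{dk}{ds}=f_2=\frac{6\sin\psi-4\sin2\psi+O(r^{-1/2})}{\xi^2}. \tag{15}$$
For real $\psi$, these functions are holomorphic in $(\xi,k,\lambda)$. The estimates are uniform for bounded complex $\lambda$ and $|\arg\xi|<1$. In particular $|f_2|\le11|\xi|^{-2}$ once $|r|$ exceeds a threshold depending on $C_1$.

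Fix real $\psi_0$, $\delta_*\in(0,\delta_1)$ and a large $\xi_1$, and let
$$\xi_*(\psi)=\xi_1+\frac{3\delta_*}{2\sqrt2}(\psi-\psi_0).$$
Allow complex $\xi_0$ and $\delta$ with $|\xi_0/\xi_1-1|<1/30$ and $|\delta/\delta_*-1|<1/100$, and complex $\sigma,\alpha$ near the real range. On continuous functions of $\psi\ge\psi_0$, consider the map
$$(\xi,k)\mapsto\Big(\xi_0+\frac\delta2\int_{\psi_0}^\psi f_1\,d\psi',\ \ -\frac\delta2\int_\psi^\infty f_2\,d\psi'\Big).$$
Measure the distance from $(\xi_*,0)$ by
$$\max\Big(10\sup|\xi/\xi_*-1|,\ \tfrac1{30}\sup|\xi_*k|\Big).$$
By (15), the image of a point in the open unit ball satisfies $|\xi/\xi_*-1|\le1/30$ and
$$|\xi_*k|\le1.01\cdot11\cdot\Big(\frac{10}9\Big)^2\frac{\sqrt2}3<7 .$$
So this holomorphic map sends the unit ball into the ball of radius $1/3$. By Cauchy's inequality it has Lipschitz constant at most $1/2$ on the smaller ball. It has a unique fixed point, which is holomorphic in $(\xi_0,\lambda)$.

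Let $K(r,\psi_0;\lambda)$ be the value $k(\psi_0)$ of the fixed point for $\xi_0=r^{3/2}$. There is $r_0$ such that the following hold for $r>r_0$.

**(a)** *A real solution on this branch lies on the graph $k=K$ if $|k|\le C_1/\xi$ at all later times and $r$ exceeds a threshold depending on $C_1$.* Indeed, by (15) it solves the integral equations and lies in the ball. It follows that $K$ is independent of the choices of $\xi_1$ and $\delta_*$, and that the graph is forward invariant. Being swept out by the flow, the graph is analytic in $\psi$ as well.

**(b)** *On the disc $|r-r_1|<r_1/100$ about any real $r_1>r_0$, the function $K$ is holomorphic and $|K|\le8|r|^{-3/2}$.*

**(c)** *As $\delta\to0$, both $K$ and $\partial_rK$ tend to zero, locally uniformly in $r$ and uniformly in $\psi,\sigma,\alpha$.* To see this, recall that $f_2$ has zero mean at $\delta=0$. So $k$ changes by $O(\delta^2)$ per period and by $O(\delta)$ over a bounded interval of $s$. At the end of a long interval, $|k|\le7/\xi_*$ is as small as we please. This argument is uniform on the discs in (b), and Cauchy's inequality handles the derivative.

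Let $W^s$ be the union of the orbits that meet the graph, and let $W^u$ be its image under time reversal. For physical parameters, (3) and (6) show that a parabolic solution has $k=O(r^{-3/2})$, with a constant independent of the solution. By (a), $W^s$ is exactly the set of solutions that are parabolic in the future.

### 4.5 Transversality

Take $\delta_1=1$ for the moment, and consider the arc $2r_0\le r\le3r_0$ of the graph in the section $\psi=0$. By (c), for small $\delta$ it is $C^1$-close to the Kepler parabola
$$k=0,\qquad z^2=\frac2r-\frac1{r^2}.$$
Let $s_0$ be the Kepler time from the pericentre $r=1/2$ to $r=5r_0/2$. Apply $P^{-n}$, with $|\pi\delta n-s_0|\le2\pi\delta$. By (13), this map is $O(\delta)$-close in $C^1$ to the time $-s_0$ map of $X$.

Near the pericentre, $(z,k)$ are coordinates on the section of the surface (12). The image arc is therefore a graph $k=\kappa(z;\lambda)$ near $z=0$. It does not depend on $n$, because the original arc and its preimage under $P$ overlap except near their ends. Thus $\kappa$ is analytic for $\lambda$ in the connected set
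$$\Lambda=\{0<\delta<\delta_0,\ |\sigma|<3,\ |\alpha|<1\},$$
where $\delta_0$ is a small constant.

Time reversal acts on this section by $(z,k)\mapsto(-z,k)$. Hence the point with $z=0$ lies on a homoclinic orbit, that is, an orbit in $W^s\cap W^u$. For small $\delta_0$ this orbit stays in $r>1/3$. The intersection is transversal exactly when
$$\Theta(\lambda):=\partial_z\kappa(0;\lambda)\ne0 .$$
We show that the analytic function $\Theta$ is not identically zero by examining the line $\sigma=\alpha=0$.

On this line the radius decouples and follows the Kepler parabola. So $r(t)$ is even, increases for $t>0$, and has $r(0)=1/2$. Moreover,
$$r\sim Ct^{2/3},\qquad u/r=O(t^{-1}),\qquad (u/r)_t=O(t^{-2}).$$
The equations for $x$ and $\psi$ are the polar form of the linear equation
$$(r^2\varphi_t)_t+\omega^2r^2\varphi=0,\qquad \omega=1/\delta,\qquad x=r^2(\varphi_t^2+\omega^2\varphi^2).$$
Identity (4) holds with $(\mu,H)$ replaced by $(\omega,u/r)$. It shows that $x=q+O(1/t)$, where
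$$q=q_{11}\varphi(0)^2+2q_{12}\,\varphi(0)\varphi_t(0)+q_{22}\,\varphi_t(0)^2$$
is a positive definite quadratic form.

By (a), $W^s=\{q=1\}$. At a fixed large time this ellipse is given by the graph $k=K$, which is analytic in $\delta$. Since $\delta_1$ in Section 4.4 is arbitrary, the coefficients $q_{ij}$ are analytic for all $\delta>0$. The ellipse for $W^u$ is obtained by changing the sign of $q_{12}$. The two ellipses cross transversally at $\varphi(0)=0$ exactly when $q_{12}\ne0$.

Conservation of the Wronskian gives
$$q_{11}q_{22}-q_{12}^2=\omega^2/16 . \tag{16}$$
Now let $\omega\to0$. The solutions with data $(1,0)$ and $(0,1)$ satisfy
$$\varphi_j(t)=\varphi_j^0(t)-\omega^2\int_0^t\frac{dt'}{r(t')^2}\int_0^{t'}r^2\varphi_j\,dt'',\qquad \varphi_1^0=1,\quad \varphi_2^0=\frac14\int_0^t\frac{dt'}{r^2}.$$
Since $r$ increases, the double integral term is at most $\frac18\sup_{[0,t_1]}|\varphi_j|$ up to the time $t_1=1/(2\omega)$. Hence
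$$\varphi_j(t_1)\ge\tfrac67\varphi_j^0(t_1)\ge c,\qquad x(t_1)\ge c\,\omega^2r(t_1)^2\ge c\,\omega^{2/3}.$$

After $t_1$, the quantity $x$ changes by a factor bounded independently of $\omega$. While $\omega t$ is bounded, this follows from $|(\ln x)_t|\le C/t$. Afterwards it follows from $|(\ln N)_t|\le C/(\omega t^2)$.

Thus $q_{11}q_{22}\ge c\,\omega^{4/3}$, and (16) forces $q_{12}\ne0$ for small $\omega$. By analyticity, the zeros of $q_{12}$ in $0<\delta<\infty$ are isolated. Therefore $\Theta\not\equiv0$ on $\Lambda$.

For fixed $\mu$, the map $(M_-,M_+,Q)\mapsto\lambda$ is a local analytic diffeomorphism where $Q\ne0$. So $\Theta$ is also a nonzero analytic function of the physical parameters.

### 4.6 Chaotic motion

Fix physical parameters with $\Theta\ne0$, and take $b_0$ small.

**The parabolic curves.** On the graph $k=K$, with $\psi$ fixed,
$$b=\sqrt{2M/R}\,\big(1+O(R^{-1/2})\big).$$
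This also holds on the complex discs of (b), so $\partial_Rb<0$ for large $R$. The graph therefore meets $S_+$ in a smooth closed curve $\mathcal E=g(\psi)=O(b_0^3)$. By (6) and (a), $S_+$ has no other parabolic points.

Put
$$d_+=\mathcal E-g(\psi)\ \text{ on }S_+,\qquad d_-=\mathcal E-g(-\psi)\ \text{ on }S_- .$$
By openness and connectedness, points with $d_+>0$ are hyperbolic and points with $d_+<0$ are returning. The same holds for $d_-$ in the past.

**The passage near infinity.** For small $d_+<0$, the flow defines a continuous map $\Phi$ from $S_+$ to $S_-$. Its image has $d_-<0$, since the reversed orbit returns.

As $d_+\to0$, the flight time tends to infinity uniformly, by continuous dependence and compactness of the parabolic curve. So does the advance of $\psi$, because $\dot\psi\ge\mu$ in the far zone. The backward flight time is bounded on each compact set $\{d_-\le-c\}$. Hence $d_-\circ\Phi\to0$ uniformly.

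**The box.** The homoclinic orbit crosses $S_-$ and later $S_+$. Near these crossings the flow defines a diffeomorphism $\Psi$ from $S_-$ to $S_+$. By transversality,
$$a_1=d_+,\qquad a_2=d_-\circ\Psi^{-1}$$
are local coordinates on $S_+$. For small $\nu$, let $\mathcal B=\{|a_1|\le\nu,\ |a_2|\le\nu\}$. Again by transversality,
$$\Psi^{-1}\mathcal B=\{|d_-|\le\nu,\ \ \psi_1(d_-)\le\psi\le\psi_2(d_-)\}.$$
The curves $\psi_1$ and $\psi_2$ correspond, in some order, to the sides $a_1=\pm\nu$.

Let $\mathcal T=\Psi\circ\Phi$. Let $\mathcal B_n$ be the set of points of $\mathcal B$ that $\mathcal T$ maps into $\mathcal B$ with a phase advance within $\pi$ of $2\pi n$. These sets are disjoint, as $\mathcal B$ is small. They are compact, because a bounded phase advance keeps $a_1$ away from zero.

**Crossing paths.** Call a path in $\mathcal B$ *crossing* if it joins the sides $a_1=\pm\nu$. We claim that there is $n_0$ such that, for each $n\ge n_0$, every crossing path has a subpath in $\mathcal B_n$ whose image under $\mathcal T$ is crossing.

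Choose $\nu'<\nu$ so that $|d_-\circ\Phi|<\nu$ when $-\nu'\le a_1<0$. Any crossing path has a piece running from $a_1=-\nu'$ to $a_1=0$ within this range. Along that piece, the lifted arrival phase on $S_-$ starts below a bound independent of the path and tends to infinity. Its image thus passes through every sufficiently high lift of $\Psi^{-1}\mathcal B$. For a given lift, take the first time at which the image meets $\psi_2$, and the last earlier time at which it meets $\psi_1$. The subpath between these times proves the claim.

**Itineraries.** Start with the crossing path $a_2=\nu$ for a hyperbolic past, or $a_2=0$ for a parabolic past. Repeated use of the claim gives nested subpaths that follow any finite word in the integers $n\ge n_0$. The last image is crossing, so it contains points with $a_1=\nu$ and with $a_1=0$. These have a hyperbolic and a parabolic future, respectively.

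For a word infinite to the right, intersect the nested subpaths. For a word infinite to the left, truncate it at $-j$. The possible points of zeroth passage form nonempty compact sets that decrease with $j$, and we take a point in their intersection.

These solutions are always in the far zone or close to the homoclinic orbit, so (14) keeps them outside the horizons. A bounded sequence $(n_j)$ gives bounded $R$, by compactness. By (5), a flight with maximal radius $R_{\max}$ lasts at most $4b_0R_{\max}^2/M$. An unbounded sequence therefore gives an *oscillatory* motion in Chazy's sense:
$$\liminf R<\limsup R=\infty .$$
Finally, restricting to finitely many symbols gives a compact invariant set with bounded return times. Its return map factors onto the full shift on those symbols.

**Theorem 3.** *There is $\epsilon_0>0$ with the following property. Fix $\mu>0$, and consider the parameters*
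$$0\le M_-<M_+,\qquad \mu M\le\epsilon_0,\qquad \mu|Q|\le1 .$$
*Outside the zero set of a real analytic function that is not identically zero, and hence on an open dense set of full measure, there are a cross-section $\mathcal B$ and an integer $n_0$ such that:*

1. *Every sequence of integers $n_j\ge n_0$ is realized by a solution whose phase advances by $2\pi n_j$, up to an error less than $\pi$, between successive passages through $\mathcal B$. The sequence may be infinite or finite at either end. At a finite end, hyperbolic or parabolic behaviour may be prescribed.*
2. *These solutions exist for all proper time and stay outside all horizons.*
3. *All sixteen combinations of hyperbolic, parabolic, bounded and oscillatory past and future occur.*
4. *The flow has compact invariant sets of positive topological entropy.*

## 5 Discussion

We have analysed the scalar field shell of [10] with a quadratic potential as a system with two degrees of freedom. Expansion at a constant rate is one of four possible laws of monotone escape. It never occurs, in proper time, for a massless field. Monotone collapse in finite proper time has exponent $1/4$ or $1/3$.

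For small $\mu M$, the pressure averages to zero at leading order but leaves a repulsive force $1/(2\mu^2R^3)$ per unit mass. This force supports eternal shells without charge or rotation. For $M_-=Q=0$, they separate a flat interior from a Schwarzschild exterior, with no horizon and no central singularity. The periodic shell then has radius close to $1/(\mu^2M_+)$.

Near the escape threshold, and for generic parameters, the same shell is chaotic. It can arrive from infinity and be captured forever. It can also make arbitrarily large excursions without ever escaping. Generic parameters include cases where both regions are subextremal black hole spacetimes.

The results have limits. The constants $\epsilon$ and $\epsilon_0$ are not explicit. We have not located the exceptional set in Theorem 3, so that theorem, unlike the other two, makes no claim about the special slices $Q=0$ or $M_-=0$. For $Q\ne0$ we have not classified collapse that takes infinite proper time. Stability here refers to spherical perturbations within the thin shell model. Non-spherical instabilities have been reported for other self-gravitating shells [21], and it would be worthwhile to examine them for the shells of Theorem 2.
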